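\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{coro}{Corollary}
\numberwithin{equation}{section}

\title[Outgoing solutions via the Laplace transform]{Outgoing solutions via the Laplace transform of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski--Zworski \cite{gaz} continued the resolvent of a half-line Schr\"odinger operator to a slit strip when the potential is Gevrey-2 at infinity, by splitting it into an analytic and an exponentially decaying part. For these potentials, and for a much larger class, we give a necessary and sufficient condition for continuation to the complement of any additive semigroup containing the slit. It is stated in terms of the Laplace transform of the potential. For real potentials which are $O(x^{-2-\epsilon})$ we also show that continuation with polynomial bounds forces such a splitting, and that the exponent $2$ cannot be lowered.
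\end{abstract}

\maketitle

\section{Introduction}

Scattering resonances are defined only where the resolvent has been continued across the continuous spectrum, and it is natural to ask what exactly determines that region. We consider this question for
\[
P_V:=D_x^2+V(x),\quad x\in[1,\infty),\qquad V\in L^\infty([1,\infty);\CC),\quad \lim_{x\to\infty}V(x)=0,
\]
with the Dirichlet condition at $x=1$. Let $\varphi_1,\varphi_2$ solve $(P_V-\lambda^2)\varphi=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=1$. For $\Im\lambda>0$ the $L^2$ solutions are the multiples of $\varphi_1+m(\lambda)\varphi_2$, where the Weyl function $m$ is meromorphic (at a pole take $\varphi_2$). The kernel of $R_V(\lambda):=(P_V-\lambda^2)^{-1}$ is
\begin{equation}\label{eq:ker}
\varphi_2(\min(x,y))\,\varphi_1(\max(x,y))+m(\lambda)\varphi_2(x)\varphi_2(y).
\end{equation}
Hence $R_V(\lambda):L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically, with poles of finite rank, exactly where $m$ does. The multiples of the continued $\varphi_1+m\varphi_2$ are the \emph{outgoing} solutions. For $\Im\lambda<0$ they normally grow exponentially. If they lie in $L^2$ instead, that is if $m(\lambda)=m(-\lambda)$ in $\CC\cup\{\infty\}$, we call $\lambda$ \emph{redundant}, after Ma \cite{ma}.

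There are two classical sources of continuation. Exponential decay of $V$ gives a strip, and analyticity of $V$ in a sector gives a sector, by complex scaling; see \cite{ac,res}, and Balslev--Skibsted \cite{bs} for sums of the two kinds. Gajic and Warnick \cite{gaw} treated $V(x)=x^{-2}W(1/x)$ with $W$ in the Gevrey class
\[
G^{2,\sigma}:=\{W\in C^\infty([0,1]) : \exists\,C\ \forall\,n\ \ \sup|W^{(n)}|\le C\sigma^{-n}(n!)^2\}.
\]
Galkowski and Zworski \cite{gaz} then proved that for $V(x)=x^{-1}W(1/x)$, $W\in G^{2,\sigma}$, the resolvent continues to $\{\Im\lambda>-\sigma/2\}\setminus i(-\infty,0]$. They did so by writing $V$ as a sum of a potential analytic in a sector and an exponentially decaying one.

These are sufficient conditions. Here we show that the region of continuation can be read off, for each individual potential, from the linear quantity
\[
\widehat V(\lambda):=\int_1^\infty e^{2i\lambda x}V(x)\,dx,\qquad \Im\lambda>0 .
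\]
To state this, put
\[
\Sigma_\beta:=\{re^{i\theta}: r\ge0,\ |\theta|\le\beta\},\qquad
\cC_\beta:=\{re^{i\theta}: r\ge 0,\ \beta-\pi\le\theta\le-\beta\},
\]
so that $\cC_{\pi/2}=i(-\infty,0]$, and $H_b:=\{\Im\lambda\le -b\}$, $H_\infty:=\emptyset$. For $0<\beta<\pi/2$ and $b>0$ let $\cV(\beta,b)$ be the class of potentials with a splitting as in \cite{gaz}: $V=V_0+O(e^{-2bx})$, where for some $X$
\begin{equation}\label{eq:V0}
\text{$V_0$ is holomorphic near $X+\Sigma_\beta$ and tends to $0$ at infinity in $X+\Sigma_\beta$.}
\end{equation}
We say that $V$ is of \emph{type $(\alpha,B)$}, $0<\alpha\le\pi/2$, $0<B\le\infty$, if
\begin{equation}\label{eq:type}
\forall\,\beta<\alpha\ \ \exists\,\gamma>0\ \ V\in\cV(\beta,\gamma),\qquad\quad
\forall\, b<B\ \ \exists\,\beta'>0\ \ V\in\cV(\beta',b).
\end{equation}
This requires neither smoothness nor any rate of decay of $V$. The potentials of \cite{gaw} and of the main theorem of \cite{gaz} are of type $(\pi/2,\infty)$, whatever the value of $\sigma$ (Proposition \ref{p:gev}).

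\begin{theo}\label{t:1}
Suppose that $V$ is of type $(\alpha,B)$ and that $K\subset\CC$ is a closed set with
\begin{equation}\label{eq:K}
\cC_\alpha\cup H_B\subset K\subset H_0,\qquad K+K\subset K .
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\widehat V$ continues holomorphically to $\CC\setminus K$;
\item[(ii)] $R_V$ continues meromorphically to $\CC\setminus K$ and has no redundant points there.
\end{enumerate}
In particular, if $V(x)=x^{-1}W(1/x)$ and $W\in G^{2,\sigma}$ for some $\sigma>0$, this holds for every closed additive semigroup $K$ with $i(-\infty,0]\subset K\subset H_0$.
\end{theo}

Meromorphic continuation alone can be characterized as well. A \emph{Darboux transform} of $V$ is a potential obtained, for large $x$, by finitely many steps $V\mapsto V-2(f'/f)'$. Here $f\neq0$ is an $L^2$ solution of $(P_V-k^2)f=0$ with $\Im k>0$.

\begin{theo}\label{t:2}
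Let $V$ and $K$ be as in Theorem \ref{t:1}. Then $R_V$ continues meromorphically to $\CC\setminus K$ if and only if $K$ is an intersection of closed semigroups $K'\subset H_0$, for each of which some Darboux transform of $V$ has a Laplace transform holomorphic in $\CC\setminus K'$.
\end{theo}

The main theorem of \cite{gaz} follows by taking one particular semigroup, which also confirms the expectation in \cite[Remark 4]{gaz}. The second part of the corollary decides, for each $W$, whether one can go further.

\begin{coro}
Let $V(x)=x^{-1}W(1/x)$ with $W\in G^{2,\sigma}$. Then $R_V$ continues meromorphically to the complement of
\[
\cP_\sigma:=i(-\infty,0]\cup\{\Im\lambda\le-(\sigma^2+2\sigma|\Re\lambda|)^{1/2}\}.
\]
An open arc of $\partial\cP_\sigma\setminus i\RR$ is a natural boundary for $R_V$ if and only if it is one for $\widehat V$.
\end{coro}

Finally we ask if a splitting has to be assumed. For short range potentials it is a consequence of continuation. Put $\Omega_{\beta,b}:=\CC\setminus(\cC_\beta\cup H_b)$.

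\begin{theo}\label{t:3}
Suppose that $V$ is real valued and $|V(x)|\le Cx^{-2-\epsilon}$, $\epsilon>0$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] for some $\beta,\gamma>0$ and some $V_0$ satisfying \eqref{eq:V0}, $\int_x^\infty(V-V_0)\,dy=O(e^{-2\gamma x})$;
\item[(b)] for some $\beta,b,q>0$, $R_V$ continues meromorphically to $\Omega_{\beta,b}$ and
\[
\|\mathbf 1_{[1,2]}R_V(\lambda)\mathbf 1_{[1,2]}\|_{L^2\to L^2}\le C(|\lambda|^q+|\lambda|^{-q}),\qquad\lambda\in\Omega_{\beta,b},\ \ \Im\lambda<0 .
\]
\end{enumerate}
For every $p<2$ there is a real $V=O(x^{-p})$ which satisfies {\rm(b)} but not {\rm(a)}.
\end{theo}

\noindent
{\bf Remarks.} 1. An intersection of sets satisfying \eqref{eq:K} satisfies \eqref{eq:K}. So there is a smallest $K$ for which (i) holds, and Theorem \ref{t:1} says that it is also the smallest one for (ii). It can be far smaller than Gevrey regularity suggests. For $V=x^{-1}(1+e^{-2x}\cos2x)$ we have $W\in G^{2,\sigma}$ only if $\sigma\le\sqrt2-1$, while $R_V$ continues to the complement of the half-lines $\{n-is:s\ge|n|\}$, $n\in\ZZ$.

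\noindent
2. Neither the semigroup property nor the condition on redundant points can be dropped from Theorem \ref{t:1}. For $V=e^{-2i\zeta x}$, $\Im\zeta<0$, an outgoing solution is
\[
e^{i\lambda x}\sum_{n\ge0}\frac{(-e^{-2i\zeta x}/4\zeta^2)^n}{n!\,\Gamma(n+1-\lambda/\zeta)} .
\]
Thus $R_V$ is meromorphic in $\CC$ and all of $\zeta,2\zeta,3\zeta,\dots$ are redundant, whereas $\widehat V$ has a single pole, at $\zeta$.

\noindent
3. The closest earlier results known to us are those of Simon \cite{si1,si2} on orthogonal polynomials. For exponentially decaying recursion coefficients he relates the poles of the Szeg\H{o} or Jost function to the poles of the generating function of the coefficients, each set lying in a set of products generated by the other. The idea of gaining one layer of decay at a time, used in \S\ref{s:inv}, appears there. In Theorem \ref{t:1} the singularities are arbitrary, and the potential may have a long range tail, so that the cut at $0$ interacts with all of them. Equivalences between pure exponential decay and continuation go back to Nevai--Totik \cite{nt}; see Damanik--Simon \cite{ds} for Jacobi matrices and Gubkin \cite{gub} for Dirac operators. Superpositions of exponentials are a classical class of potentials \cite{dar}.

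\noindent
4. If $V$ is uniformly H\"older continuous, then (a) says exactly that $V\in\cV(\beta,\gamma)$ for some $\beta,\gamma>0$: compare $V-V_0$ with its average over an exponentially short interval. Thus for such short range potentials the splitting of \cite{gaz} is the only source of continuation with polynomial bounds.

\noindent
5. The arguments are one dimensional, and we do not continue through the cut to other sheets. Theorem \ref{t:3} leaves open the borderline case $V=O(x^{-2})$.

\medskip

In \S\ref{s:dec} we turn holomorphy of $\widehat V$ into a finite expansion of $V$ in exponentials with analytic coefficients. In \S\ref{s:mer} we solve the Riccati equation in an algebra of such expansions, which gives (i)$\Rightarrow$(ii). The converse rests on an inversion formula relative to the long range part of $V$. It is proved in \S\ref{s:inv}, together with Theorem \ref{t:2} and the Corollary. Theorem \ref{t:3} is proved in \S\ref{s:nec} and the appendix. Apart from the Marchenko equation and the formula for multi-solitons, only elementary analysis is used.

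\section{Decompositions of the potential}\label{s:dec}

We begin with two observations used throughout. First, all our domains of continuation contain a half-plane $\{\Im\lambda>C\}$ and are invariant under upward translations. The intersection of two such domains is connected, so continuations to several of them define a continuation to their union. Second, (i) and (ii) depend only on $V$ for large $x$. Indeed, changing $V$ on a bounded interval changes $\widehat V$ by an entire function and does not affect outgoing solutions near infinity. We write $[u,v]:=uv'-u'v$ for the Wronskian.

\subsection{Gevrey-2 potentials}

\begin{prop}\label{p:gev}
Let $V(x)=x^{-1}W(1/x)$, $W\in G^{2,\sigma}$. Then $V\in\cV(\beta,b)$ whenever $2b\sin\beta<\sigma$, so that $V$ is of type $(\pi/2,\infty)$. Moreover $\widehat V$ continues holomorphically to $\CC\setminus\cP_\sigma$.
\end{prop}

\begin{proof}
We use an almost analytic extension, as in Dyn'kin \cite{dyn}. Let $\rho<\rho_1<\sigma$, take $\chi\in C_{\rm c}^\infty((-\sigma,\sigma))$ equal to $1$ on $[-\rho_1,\rho_1]$, and put
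\[
\widetilde W(y+it):=\sum_{n\ge0}\frac{W^{(n)}(y)}{n!}(it)^n\chi(nt),\qquad 0\le y\le1,\ \ |t|\le1 .
\]
By Stirling's formula the $n$th term and its first derivatives are $O((n+1)^3e^{-n})$, so $\widetilde W\in C^1$. In
\[
2\bar\partial\widetilde W=\sum_{n\ge0}\frac{(it)^n}{n!}\Big(W^{(n+1)}(y)\big(\chi(nt)-\chi((n+1)t)\big)+inW^{(n)}(y)\chi'(nt)\Big)
\]
only the terms with $(n+1)|t|\ge\rho_1$ survive, and hence $\bar\partial\widetilde W=O(e^{-\rho/|t|})$. It follows that $\widetilde V(z):=z^{-1}\widetilde W(1/z)$ extends $V$ to $\Re z\ge1$, with
\begin{equation}\label{eq:dbar}
|\widetilde V(z)|\le C/|z|,\qquad|\bar\partial\widetilde V(re^{i\theta})|\le Ce^{-\rho r/|\sin\theta|}.
\end{equation}
If $2b\sin\beta<\rho$, then $e^{2b\zeta}\bar\partial\widetilde V(\zeta)$ is bounded and integrable on $1+\Sigma_\beta$. Therefore
\[
V_0(z):=\widetilde V(z)-\frac1\pi\iint_{1+\Sigma_\beta}\frac{e^{2b(\zeta-z)}}{z-\zeta}\,\bar\partial\widetilde V(\zeta)\,dA(\zeta)
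\]
is holomorphic inside $1+\Sigma_\beta$ and equals $\widetilde V(z)+O(e^{-2b\Re z})$. This is the first claim.

For $\Re\lambda>0$, $\Im\lambda>0$, Green's formula gives
\[
\widehat V(\lambda)=\int_1^{1+i\infty}e^{2i\lambda z}\widetilde V\,dz+2i\iint_{\Re z>1,\ \Im z>0}e^{2i\lambda z}\bar\partial\widetilde V\,dA .
\]
The first term is holomorphic in $\Re\lambda>0$. Since
\[
-2\sin\theta\,\Im(\lambda e^{i\theta})=\Re\big(\lambda(e^{2i\theta}-1)\big)\le|\lambda|-\Re\lambda,
\]
\eqref{eq:dbar} shows that the second is holomorphic in $\{|\lambda|-\Re\lambda<\rho\}$. The case $\Re\lambda<0$ is symmetric. We finish by letting $\rho\to\sigma$.
\end{proof}

\subsection{An algebra of expansions}

Fix $0<\beta<\pi/2$. Let $\cA=\cA(X,\beta)$ be the algebra of bounded continuous functions on $X+\Sigma_\beta$ which are holomorphic in the interior, with the supremum norm. For $\lambda\notin\cC_\beta$ and $a\in\cA$ put
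\[
T_\lambda a(z):=\int_0^{e^{i\theta}\infty}e^{2i\lambda s}a(z+s)\,ds,\qquad|\theta|\le\beta,\quad\Im(\lambda e^{i\theta})>0 .
\]
This is independent of $\theta$, holomorphic in $\lambda$, and preserves the property of tending to $0$ at infinity. We have $\cC_\beta=\{\zeta:\Im(\zeta z)\le0\text{ for all }z\in\Sigma_\beta\}$, so the largest value of $\Im(\lambda e^{i\theta})$ is $\dist(\lambda,\cC_\beta)$. Hence $\|T_\lambda\|\le(2\dist(\lambda,\cC_\beta))^{-1}$. For $\Im\lambda>0$ we also apply $T_\lambda$, with $\theta=0$, to bounded functions on $[X,\infty)$.

Let $c>0$, let $Z\subset\{\Im\zeta<0\}$ be finite, and let $\Lambda$ be the set of finite sums of elements of $Z$, including $0$. We denote by $\cE$ the space of formal expressions
\begin{equation}\label{eq:exp}
g=\sum_{\zeta\in\Lambda\setminus H_c}e^{-2i\zeta(x-X)}a_\zeta(x)+e^{-2c(x-X)}r(x),\qquad\|g\|:=\sum_\zeta\|a_\zeta\|+\sup|r|,
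\end{equation}
where $a_\zeta\in\cA$ and $r$ is bounded and measurable on $[X,\infty)$. The sum is finite, and we call $a_0$ the \emph{leading coefficient}. Each $g$ defines a function on $[X,\infty)$, bounded by $\|g\|$ and denoted by the same letter. Multiplying out, and moving the terms with $\zeta\in H_c$ into the remainder, makes $\cE$ a commutative Banach algebra with unit. For $\lambda$ outside
\[
S:=(\Lambda+\cC_\beta)\cup H_c
\]
we define $T_\lambda$ on $\cE$ by $a_\zeta\mapsto T_{\lambda-\zeta}a_\zeta$, $r\mapsto T_{\lambda+ic}r$. For $\Im\lambda>0$ this agrees with the action on functions. For all $\lambda\notin S$,
\begin{equation}\label{eq:T}
(\partial_x+2i\lambda)T_\lambda g=-g,\qquad\|T_\lambda\|_{\cE\to\cE}\le\frac1{2\dist(\lambda,S)} .
\end{equation}
On elements with $a_0=0$ the same rule defines a bounded operator $T_0$, and $T_0g(x)=\int_x^\infty g$.

\subsection{Expansion of the potential}\label{s:ex}

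We will reduce Theorem \ref{t:1} to the following situation, in which $0<\beta'\le\beta<\pi/2$ and $\gamma>0$:
\begin{equation}\label{eq:norm}
\begin{gathered}
V=V_0+V_1\ \text{ on }[X_0,\infty),\qquad V_0\in\cA(X_0,\beta),\quad V_1\in\cA(X_0,\beta'),\\
\text{$V_0$ and $V_1$ tend to $0$ in their sectors},\qquad V_1(x)=O(e^{-2\gamma x}).
\end{gathered}
\end{equation}
In this subsection $c\ge\gamma$, $0<\eta<\gamma/4$, and $K$ is a closed semigroup with $\cC_\beta\cup H_c\subset K\subset H_0$. Such a set is invariant under downward translations. We put
\[
K_*:=K\cap\cC_{\beta'}\cap H_\gamma .
\]
The set $K_*\cap\{\Im\zeta\ge-c\}$ is compact, and each $\zeta$ is interior to $\zeta+i\eta+\cC_\beta$. So we can choose a finite set $Z\subset K_*+i\eta$ such that $Z+\cC_\beta$ is a neighbourhood of that compact set. We then define
\[
\Gamma:=\partial\big((Z+\cC_\beta)\cup(\cC_{\beta'/2}\cap H_c)\big).
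\]

\begin{lemm}\label{l:con}
The set $\Gamma$ is a polygonal graph over $\RR$. It is contained in $H_{\gamma/2}$, passes strictly above $K_*$, and coincides with $\partial\cC_{\beta'/2}$ outside a compact set. Moreover,
\begin{equation}\label{eq:approx}
\Gamma\setminus H_c\subset Z+\cC_\beta,\qquad S\subset\Lambda+K\subset K+2ic\eta/\gamma .
\end{equation}
\end{lemm}

\begin{proof}
Only the last inclusion is not immediate from the construction. The sum of $n$ elements of $Z$ and an element of $K$ lies in $K+in\eta$, which suffices if $n\le2c/\gamma$. If $n>2c/\gamma$, the sum lies in $H_c\subset K$.
\end{proof}

\begin{prop}\label{p:exp}
Suppose that \eqref{eq:norm} holds and that $\widehat V$ continues holomorphically to $\CC\setminus K$. Then, with $Z$ as above and $X=X_0$, $V$ has an expansion \eqref{eq:exp} with leading coefficient $V_0$.
\end{prop}

\begin{proof}
The function $G(\lambda):=T_\lambda V_1(X_0)$ is holomorphic off $H_\gamma$. It is also holomorphic off $\cC_{\beta'}$, where it is $O(1/\dist(\lambda,\cC_{\beta'}))$. Since $\widehat V-e^{2i\lambda X_0}(T_\lambda V_0(X_0)+G)$ is entire, $G$ is holomorphic off $K$ as well, and hence off $K_*$. Fourier inversion and Jordan's lemma give
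\[
V_1(x)=\frac1\pi\int_\Gamma e^{-2i\lambda(x-X_0)}G(\lambda)\,d\lambda,\qquad x>X_0 ,
\]
with $\Gamma$ oriented from left to right. The part $\Gamma\cap H_c$ contributes $O(e^{-2cx})$ for $x\ge X_0+1$. The rest consists of finitely many segments, each contained in a cone $\zeta+\cC_\beta$ with $\zeta\in Z\setminus H_c$. Such a segment contributes $e^{-2i\zeta(x-X_0)}a(x)$ with $a\in\cA(X_0,\beta)$.
\end{proof}

\section{Meromorphic continuation}\label{s:mer}

The implication (i)$\Rightarrow$(ii) will follow from Proposition \ref{p:exp} and the next result.

\begin{prop}\label{p:ric}
Suppose that $V$ has an expansion \eqref{eq:exp} whose leading coefficient $V_0$ tends to $0$ at infinity. Let $\delta>0$, and increase $X$ so that $\|V\|\le\delta^2/2$. Then for $\dist(\lambda,S)>\delta$ there is a holomorphic family $w(\cdot,\lambda)\in\cE$ with
\begin{equation}\label{eq:ric}
w=T_\lambda(V-w^2),\qquad\|w\|\le\frac{\delta^2}{2\dist(\lambda,S)}\le\frac\delta2 .
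\end{equation}
Its leading coefficient $w_0$ tends to $0$ at infinity and solves $w_0=T_\lambda(V_0-w_0^2)$. The resolvent $R_V$ continues meromorphically to $\CC\setminus S$ without redundant points, and $\exp\int_X^x(i\lambda-w)\,dy$ is outgoing.
\end{prop}

\begin{proof}
Increasing $X$ restricts $V_0$ to a smaller sector and multiplies the other coefficients by exponentially small factors. So $\|V\|\le\delta^2/2$ can indeed be achieved. Put $d:=\dist(\lambda,S)$. By \eqref{eq:T} the map $w\mapsto T_\lambda(V-w^2)$ preserves the ball of radius $\|V\|/d$, and has Lipschitz constant at most $\|V\|/d^2\le\frac12$ there. The iterates of $0$ converge uniformly, which gives \eqref{eq:ric} and holomorphy. The claims about $w_0$ follow because taking the leading coefficient is multiplicative and commutes with $T_\lambda$.

By \eqref{eq:T}, $w'+2i\lambda w=w^2-V$, so $u:=\exp\int_X^x(i\lambda-w)$ solves $(P_V-\lambda^2)u=0$. It is in $L^2$ for $\Im\lambda>\delta$ and grows exponentially for $\Im\lambda<-\delta$. Extending $u$ to $[1,\infty)$ as a solution, we see that $m=u'(1)/u(1)$ continues to $\{\dist(\lambda,S)>\delta\}$. It remains to let $\delta\to0$.
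\end{proof}

With $Z=\emptyset$ the proposition applies to any $V\in\cV(\beta,b)$ and gives continuation to $\Omega_{\beta,b}$. If moreover $r=0$, then $c$ can be taken arbitrarily large without changing $X$.

\subsection{Exponentially small perturbations}

\begin{lemm}\label{l:M}
Suppose that $U,U_0\in L^\infty$, $U_0\to0$ and $Q(x):=\int_x^\infty(U-U_0)\,dy=O(e^{-2\gamma x})$. For $|\Im\lambda|<\gamma$ there is a linear map $M_\lambda=M_{-\lambda}$ from the solutions of $(P_{U_0}-\lambda^2)v=0$ to those of $(P_U-\lambda^2)u=0$ such that:
\begin{enumerate}
\item $M_\lambda$ preserves Wronskians and acts on Cauchy data holomorphically in $\lambda$;
\item $M_\lambda v-v=O(e^{-\gamma x})$ if $|\Im\lambda|<\gamma/3$;
\item for fixed $x$ and $\gamma'<\gamma$, and uniformly in $|\Im\lambda|\le\gamma'$, $u=M_\lambda v$ satisfies
\[
\langle\lambda\rangle|u(x)|+|u'(x)|\le C\big(\langle\lambda\rangle|v(x)|+|v'(x)|\big).
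\]
\end{enumerate}
\end{lemm}

\begin{proof}
For $Y:=(u,u'+Qu)$ the equation for $u$ reads
\[
Y'=(A+E)Y,\qquad A:=\begin{pmatrix}0&1\\U_0-\lambda^2&0\end{pmatrix},\quad E:=\begin{pmatrix}-Q&0\\-Q^2&Q\end{pmatrix}.
\]
We use the norm $\langle\lambda\rangle|Y_1|+|Y_2|$, in which $\|E\|\le Ce^{-2\gamma x}$. Let $\Phi'=A\Phi$, $\Phi(1)=I$. For $U_0=0$ we would have $\|\Phi^{\pm1}\|\le Cxe^{|\Im\lambda|x}$. Since $U_0\to0$, Gronwall's inequality gives $\|\Phi^{\pm1}\|\le C_\epsilon e^{(|\Im\lambda|+\epsilon)x}$ for every $\epsilon>0$, uniformly in $\lambda$.

Write $Y=\Phi y$. Then $y'=\Phi^{-1}E\Phi y$, with a coefficient which is trace free, even and holomorphic in $\lambda$, and $O(e^{2(|\Im\lambda|+\epsilon-\gamma)x})$. Hence $y(\infty)$ exists, and $y(\infty)\mapsto y(x)$ is a bounded holomorphic matrix of determinant one. We define $M_\lambda v:=u$ by requiring $(v,v')=\Phi\,y(\infty)$. This gives (1) and (3). It also gives $u-v=O(e^{(3|\Im\lambda|+3\epsilon-2\gamma)x})$, and hence (2).
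\end{proof}

Suppose in addition that $U\to0$. By (2), $M_\lambda$ maps $L^2$ solutions to $L^2$ solutions when $0<\Im\lambda<\gamma/3$. By analytic continuation it maps outgoing solutions to outgoing solutions. So in $\{\Im\lambda>-\gamma\}$ the resolvents $R_U$ and $R_{U_0}$ continue to the same domains. Since $M_\lambda=M_{-\lambda}$, they also have the same redundant points.

\subsection{Proof that (i) implies (ii)}\label{s:red}

We start with a reduction which is valid for both implications. For $\beta<\alpha$ and $b<B$ the sets $(K+\cC_\beta)\cup H_b$ are closed semigroups. Their intersection is $K$, because $\cC_\beta\cap\{\Im\zeta\ge-C\}$ is compact and $K+\cC_\alpha\subset K$. It is therefore enough to treat each of them, and by \eqref{eq:type} we may assume that
\begin{equation}\label{eq:red}
\cC_\beta\cup H_b\subset K,\qquad V\in\cV(\beta,\gamma)\cap\cV(\beta',b),\qquad\beta'\le\beta<\pi/2,\quad\gamma<b<\infty .
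\end{equation}
By Lemma \ref{l:M}, adding a term $O(e^{-2bx})$ to $V$ affects neither (i) nor (ii). Replacing $V$ by its holomorphic part in the class $\cV(\beta',b)$, we may thus also assume \eqref{eq:norm}.

Now suppose that (i) holds. Propositions \ref{p:exp} and \ref{p:ric} with $c=b$, together with \eqref{eq:approx}, continue $R_V$ without redundant points to the complement of $K+2ib\eta/\gamma$. Letting $\eta\to0$ gives (ii).\qed

\section{From the resolvent to the potential}\label{s:inv}

We assume \eqref{eq:norm}, \eqref{eq:red} and (ii). Suppose that for some $c\in[\gamma,b]$
\begin{equation}\label{eq:ind}
\text{$\widehat V$ continues holomorphically to $\CC\setminus(K\cup H_c)$.}
\end{equation}
This is true for $c=\gamma$. We will show that it then holds with $c+\gamma$ in place of $c$. Since $H_b\subset K$, finitely many such steps prove (i).

Fix $0<\eta<\gamma/4$ and put $\delta:=\eta\cos\beta$. Proposition \ref{p:exp}, applied to the semigroup $K\cup H_c$, gives $V\in\cE$ with leading coefficient $V_0$ and
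\begin{equation}\label{eq:S}
S\subset(K\cup H_c)+2ic\eta/\gamma .
\end{equation}
Take $X$ so large that $\|V\|\le\delta^2/2$ and that $|V|,|V_0|\le\frac12$ on $X+\Sigma_{\beta'}$. For $\Im k>\delta$, with $w(\cdot,k)$ and $w_0(\cdot,k)$ from Proposition \ref{p:ric}, put
\[
f:=\exp\int_X^x(ik-w)\,dy,\quad f_0:=\exp\int_X^x(ik-w_0)\,dy,\quad\tau:=\exp\int_x^\infty(w-w_0)\,dy .
\]
Thus $f$ and $f_0$ are the $L^2$ solutions for $V$ and $V_0$. The functions $\tau^{\pm1}=\exp(\pm T_0(w-w_0))$ are holomorphic in $k$ and uniformly bounded in $\cE$. We also have
\begin{equation}\label{eq:ff0}
f(x,k)=f_0(x,k)\,\frac{\tau(x,k)}{\tau(X,k)},\qquad|f|,|f_0|\le e^{-(\Im k-\delta/2)(x-X)} .
\end{equation}

\subsection{An inversion formula}

Let $\Gamma$ be the contour of Lemma \ref{l:con} for the semigroup $K$ itself, with $b$ in place of $c$.

\begin{prop}\label{p:inv}
There is a bounded continuous function $\nu$ on $\Gamma$ such that
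\[
Q(x):=\int_x^\infty V_1\,dy=\int_\Gamma\nu(\lambda)f(x,-\lambda)f_0(x,-\lambda)\,d\lambda,\qquad x>X .
\]
\end{prop}

This is a relative form of the Marchenko formula, and the function $h$ in the proof is similar to one used by Bennewitz \cite{ben}. The point is that $\Gamma$ stays away from $0$, where both resolvents can be very singular.

\begin{proof}
Apply Lemma \ref{l:M} with $U=V$ and $U_0=V_0$. Let $s_x$ be the solution for $V_0$ with $s_x(x)=0$, $s_x'(x)=1$, and put
\[
N(x,\lambda):=(M_\lambda s_x)(x).
\]
This function is even and holomorphic in the whole strip $|\Im\lambda|<\gamma$. By (3) it is $O(\langle\lambda\rangle^{-1})$ in smaller strips. Let $\psi$ and $\psi_0$ be the solutions for $V$ and $V_0$ with Cauchy data $(0,1)$ at $X$, so that $[f,\psi]=[f_0,\psi_0]=1$.

\emph{Step 1: an identity.} Let $\delta<\Im k<\gamma/3$. Then $e^{-\gamma x}/f_0\to0$, so (2) shows that $M_kf_0$ is the $L^2$ solution asymptotic to $f_0$. Using this and the invariance of Wronskians we find
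\begin{equation}\label{eq:Mf}
M_kf_0=\tau(X,k)f,\qquad M_k\psi_0=\tau(X,k)^{-1}\psi+N(X,k)f .
\end{equation}
Since $s_x=f_0(x)\psi_0-\psi_0(x)f_0$, \eqref{eq:ff0} and \eqref{eq:Mf} give
\begin{equation}\label{eq:N}
N(x,k)=N(X,k)ff_0+h(x,k),\qquad h:=\tau^{-1}f\psi-\tau f_0\psi_0 ,
\end{equation}
where $f,f_0,\psi,\psi_0,\tau$ are evaluated at $(x,k)$.

Fix $x>X$. The function $h$ is holomorphic in $\Im k>\delta$. It is $O(1/|k|)$ there, because $\psi,\psi_0=O(|k|^{-1}e^{(x-X)\Im k})$ for $|k|\ge1$. Now let $k=i\kappa$, $\kappa\to\infty$. By \eqref{eq:ric}, $w=O(1/\kappa)$ and $w-w_0=T_kV_1+O(\kappa^{-3})$ in $\cE$, and the error has leading coefficient $0$. As $Q$ is Lipschitz,
\[
\log\tau=T_kQ+O(\kappa^{-3})=\frac{Q(x)}{2\kappa}+O(\kappa^{-2}).
\]
Also
\[
f\psi=f(x)^2\int_X^x\frac{dy}{f(y)^2}=\int_X^xe^{-2\kappa(x-y)}\Big(1+O\Big(\frac{x-y}\kappa\Big)\Big)dy=\frac1{2\kappa}+O(\kappa^{-3}),
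\]
and the same holds for $f_0\psi_0$. Hence
\begin{equation}\label{eq:h}
\kappa^2h(x,i\kappa)\longrightarrow-\tfrac12Q(x),\qquad\kappa\to\infty .
\end{equation}

\emph{Step 2: continuation of $N(X,\cdot)$.} By (ii), and by Proposition \ref{p:ric} in the sectors $\Sigma_{\beta'}$ and $\Sigma_\beta$, both $R_V$ and $R_{V_0}$ continue without redundant points to the complement of $K\cap\cC_{\beta'}$. Let $\lambda$ be in this complement, with $\Im\lambda<-\delta$, and put $k=-\lambda$. Then the outgoing solutions at $\lambda$ are not multiples of $f$ and $f_0$. So they are the multiples of
\[
\psi+D(\lambda)f\qquad\text{and}\qquad\psi_0+D_0(\lambda)f_0 ,
\]
with $D$ and $D_0$ holomorphic. Since $M_\lambda=M_k$ preserves outgoing solutions, \eqref{eq:Mf} gives
\begin{equation}\label{eq:ND}
N(X,\lambda)=\tau(X,-\lambda)^{-1}D(\lambda)-\tau(X,-\lambda)D_0(\lambda)
\end{equation}
when $\Im\lambda>-\gamma/3$. Each $\lambda$ under consideration is joined to such points by a vertical segment avoiding $K\cap\cC_{\beta'}$. Therefore \eqref{eq:ND} continues $N(X,\cdot)$ holomorphically from the strip to $\{\Im\lambda<\gamma\}\setminus K_*$.

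If $u$ is outgoing at $\lambda$, then $1/D(\lambda)=u'(X)/u(X)-f'(X,-\lambda)$. We apply Proposition \ref{p:ric} in the sector $X+\Sigma_{\beta'}$, with $Z=\emptyset$, $r=0$ and $1$ in place of $\delta$. It gives $1/D=2i\lambda+O(1)$ when $\dist(\lambda,\cC_{\beta'})>1$, and the same for $D_0$. Thus $N(X,\lambda)=O(1/|\lambda|)$ on $\Gamma$ and between $\Gamma$ and the line $\Im\lambda=-\gamma/4$.

\emph{Step 3: integration.} We integrate \eqref{eq:N} against $k\,dk/(k^2+\kappa^2)$ over $\Im k=\gamma/4$, with $\kappa$ large. The left hand side gives $0$, since the contour can be moved to $\RR$, where the integrand is odd. The term $h$ gives $\pi i\,h(x,i\kappa)$ by the residue theorem. In the remaining term we put $k=-\lambda$ and move the contour down to $\Gamma$. This is justified by Step 2 and \eqref{eq:ff0}, and the pole $-i\kappa$ lies below $\Gamma$. We obtain
\[
\pi i\,h(x,i\kappa)=\int_\Gamma N(X,\lambda)f(x,-\lambda)f_0(x,-\lambda)\frac{\lambda\,d\lambda}{\lambda^2+\kappa^2}.
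\]
On $\Gamma$ the factor $\kappa^2/(\lambda^2+\kappa^2)$ is uniformly bounded for large $\kappa$, and $ff_0$ decays exponentially in $\lambda$. So we can multiply by $\kappa^2$ and use \eqref{eq:h} and dominated convergence. The proposition follows with $\nu(\lambda)=2i\lambda N(X,\lambda)/\pi$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{t:1}}

By \eqref{eq:ff0}, the part $\Gamma\cap H_b$ contributes $O(e^{-(2b-\delta)x})$ to $Q(x)$ for $x\ge X+1$. The Laplace transform of this contribution is holomorphic off $K+i\eta$.

The remaining part of $\Gamma$ is bounded and lies in $K_*+\cC_\beta+i\eta$, by \eqref{eq:approx}. For $\lambda$ in it and $k=-\lambda$ we write
\[
ff_0=e^{-2i(\lambda+i\eta)(x-X)}g_\lambda(x),\qquad
g_\lambda(x):=\exp\Big(-2\eta(x-X)-2\int_X^xw_0\,dy\Big)\frac{\tau(x,k)}{\tau(X,k)} .
\]
The exponential factor in $g_\lambda$ belongs to $\cA$, because $|w_0|\le\delta/2$ and $\delta|z-X|\le\eta\Re(z-X)$ in $X+\Sigma_\beta$. Hence $g_\lambda$ is a bounded continuous family in $\cE$. The Laplace transform of this contribution over $[X,\infty)$, at a point $\mu$, is
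\[
e^{2i\mu X}\int_{\Gamma\setminus H_b}\nu(\lambda)\,(T_{\mu-\lambda-i\eta}\,g_\lambda)(X)\,d\lambda .
\]
It is holomorphic for $\mu$ outside $K_*+\cC_\beta+2i\eta+S$. Now $K$ is a semigroup and $K_*\subset K\cap H_\gamma$. So \eqref{eq:S} gives
\[
K_*+\cC_\beta+2i\eta+S\subset(K\cup H_{c+\gamma})+2i\eta(1+c/\gamma).
\]
Integration by parts shows that $\int_X^\infty e^{2i\mu x}V_1\,dx-2i\mu\int_X^\infty e^{2i\mu x}Q\,dx$ is entire, and the Laplace transform of $V_0$ is holomorphic off $\cC_\beta\subset K$. Letting $\eta\to0$ we obtain \eqref{eq:ind} with $c+\gamma$ in place of $c$. This proves (i). The last assertion of the theorem follows from Proposition \ref{p:gev}.\qed

\subsection{Removing redundant points}

\begin{proof}[Proof of Theorem \ref{t:2}]
Consider one Darboux step, and write $f'/f=ik-w$ as in Proposition \ref{p:ric} with $Z=\emptyset$. Then
\[
\widetilde V:=V-2(f'/f)'=-V+2w^2-4ikw ,
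\]
so every class $\cV(\beta,b)$ is preserved, and with it the type. The operator $L:=\partial_x-f'/f$ maps solutions for $V$ to solutions for $\widetilde V$ \cite{crum}. It preserves square integrability and satisfies
\begin{equation}\label{eq:dar}
[Lu,Lv]=(\lambda^2-k^2)[u,v].
\end{equation}
On Cauchy data it acts by a matrix polynomial in $\lambda^2$. Hence $R_V$ and $R_{\widetilde V}$ continue to the same domains, and the ``if'' part follows from Theorem \ref{t:1}.

For the converse we may assume \eqref{eq:red}. By Proposition \ref{p:ric} the redundant points in $\CC\setminus K$ lie in the compact set $\cC_{\beta'}\cap\{-b\le\Im\lambda\le-\gamma\}$. Every component of $\{\Im\lambda<0\}\setminus K$ meets $\{\Im\lambda>-\gamma\}$, so they can accumulate only at $K$. Take $Z$ and $\Lambda$ as in \S\ref{s:ex}, with $c=b$, and put $K':=K+\Lambda$. This is a closed semigroup containing a neighbourhood of $K_*\cap\{\Im\lambda\ge-b\}$. So only finitely many redundant points lie outside $K'$. By \eqref{eq:approx} the intersection of these $K'$ over $\eta$ is $K$. In view of Theorem \ref{t:1} it remains to remove finitely many redundant points.

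Near a point of the lower half-plane choose holomorphic families $u_\lambda\ne0$ of outgoing solutions and $v_\lambda\ne0$ of $L^2$ solutions. The redundant points are the zeros of $[u_\lambda,v_\lambda]$, and we count them with multiplicity. Let $\zeta$ be one of them, and perform the Darboux step with $k=-\zeta$. By \eqref{eq:dar} the multiplicities at all other points are unchanged. At $\zeta$ we have $Lu_\zeta=Lv_\zeta=0$. So $Lu_\lambda/(\lambda-\zeta)$ and $Lv_\lambda/(\lambda-\zeta)$ are holomorphic, with Wronskian $(\lambda+\zeta)(\lambda-\zeta)^{-1}[u_\lambda,v_\lambda]$. The multiplicity at $\zeta$ therefore drops, and finitely many steps suffice.
\end{proof}

\begin{proof}[Proof of the Corollary]
With $\ell(a):=(\sigma^2+2\sigma|a|)^{1/2}$ we have
\begin{equation}\label{eq:sub}
(\ell(a_1)+\ell(a_2))^2\ge\ell(a_1+a_2)^2+3\sigma^2 .
\end{equation}
So $\cP_\sigma$ is a semigroup, and Proposition \ref{p:gev} and Theorem \ref{t:1} give the continuation, without redundant points. Let $\zeta\in\partial\cP_\sigma\setminus i\RR$. For small $\eta$, \eqref{eq:sub} shows that
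\[
K:=\cP_\sigma\setminus\{|\Re(\lambda-\zeta)|<\eta,\ \Im(\lambda-\zeta)>-\eta\}
\]
is still a closed semigroup. If $\widehat V$ continues across $\zeta$, then (i) holds for this $K$ and small $\eta$, so $R_V$ continues across $\zeta$. If $R_V$ continues across $\zeta$, then the redundant points near $\zeta$ are isolated. After moving $\zeta$ slightly along the arc, (ii) holds for small $\eta$, and so $\widehat V$ continues across the new point.
\end{proof}

\section{Necessity of the splitting}\label{s:nec}

In this section we translate the half-line to $[0,\infty)$. We assume that $V$ is real and $|V|\le C\langle x\rangle^{-2-\epsilon}$, with $0<\epsilon<1$. For $\Im\lambda\ge0$ the Jost solution is $F=e^{i\lambda x}n$, where
\begin{equation}\label{eq:jost}
n(x,\lambda)=1+\int_0^\infty\frac{e^{2i\lambda s}-1}{2i\lambda}V(x+s)n(x+s,\lambda)\,ds ,
\end{equation}
and $J(\lambda):=F(0,\lambda)$ is the Jost function. Iteration of \eqref{eq:jost} gives
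\[
|n-1|\le C\min(\langle x\rangle^{-\epsilon},|\lambda|^{-1}),\quad|\partial_xn|\le C\langle x\rangle^{-1-\epsilon},\quad|n(x,\lambda)-n(x,0)|\le C|\lambda|^\epsilon .
\]
We claim that in $\Im\lambda\ge0$, for some $c_0\ne0$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:Jup}
J=c_0\lambda^j(1+O(|\lambda|^\epsilon)),\ \ \lambda\to0,\qquad\quad J=1+O(|\lambda|^{-1}),\ \ \lambda\to\infty .
\end{equation}
Only the case $J(0)=0$ needs comment. In that case let $F^0:=F(\cdot,0)$, and integrate $[F^0,F]'=-\lambda^2F^0F$ up to $X=1/|\lambda|$:
\[
-(F^0)'(0)J(\lambda)=[F^0,F](X)+\lambda^2\int_0^XF^0F\,dx=i\lambda e^{i\lambda X}-i\lambda(e^{i\lambda X}-1)+O(|\lambda|^{1+\epsilon}).
\]
This gives \eqref{eq:Jup} with $j=1$.

We will show that (a) and (b) are both equivalent to the following condition:
\begin{enumerate}
\item[(c)] for some $\beta,b>0$, $J$ continues holomorphically to $\Omega_{\beta,b}$, has no zeros in $\Omega_{\beta,b}\cap H_0$, and in that set satisfies
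\[
J=c_0\lambda^j(1+O(|\lambda|^{\epsilon/2})),\ \ \lambda\to0,\qquad\quad J=1+O(|\lambda|^{-3/4}),\ \ \lambda\to\infty .
\]
\end{enumerate}
The main step loses nothing in the angle or the width.

\begin{prop}\label{p:mar}
Suppose that {\rm(c)} holds, and let $\beta'<\beta$, $b'<b$. Then there is $V_0$, holomorphic near a sector $X+\Sigma_{\beta'}$ and tending to $0$ in it, such that $e^{2b'x}\int_x^\infty(V-V_0)\,dy\in L^2([X,\infty))$.
\end{prop}

\begin{proof}
We use the following facts from \cite[\S\S3.1, 3.2]{mar}, valid for real $V$ with $\langle x\rangle V\in L^1$. The function $J$ has no zeros on $\RR\setminus\{0\}$, and finitely many zeros $i\kappa_l$, $\kappa_l>0$, in the upper half-plane. There are constants $c_l>0$ such that
\[
\mathsf G(t):=\frac1{2\pi}\int_\RR(1-\mathsf S(k))e^{ikt}\,dk+\sum_lc_le^{-\kappa_lt},\qquad\mathsf S(k):=\frac{J(-k)}{J(k)},
\]
is continuous for $t>0$ and has the following property. For $x>0$ there is a continuous $a_x\in L^1\cap L^\infty([0,\infty))$ with $2a_x(0)=\int_x^\infty V$ and
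\begin{equation}\label{eq:mar}
a_x(s)+\mathsf G(2x+s)+\int_0^\infty\mathsf G(2x+s+s')a_x(s')\,ds'=0,\qquad s\ge0 .
\end{equation}

Take $\beta'<\beta_1<\beta$ and $b'<b_1<b$, and put $k_\pm:=b_1(\pm\cot\beta_1+i)$. By (c) we can move the integral defining $\mathsf G$ to the contour formed by the segments $[k_-,0]$, $[0,k_+]$ and the horizontal half-lines leaving $k_\pm$. Put
\[
\mathsf G_0(t):=\frac1{2\pi}\int_{[k_-,0]\cup[0,k_+]}((-1)^j-\mathsf S(k))e^{ikt}\,dk+\sum_lc_le^{-\kappa_lt}.
\]
This function is entire. Since $\mathsf S=(-1)^j+O(|k|^{\epsilon/2})$, it is $O(|t|^{-1-\epsilon/2})$ in $1+\Sigma_{\beta'}$. The difference $\mathsf G_1:=\mathsf G-\mathsf G_0$ consists of a multiple of $(e^{ik_+t}-e^{ik_-t})/t$ and the integrals over the half-lines, on which $1-\mathsf S\in L^2$. By Plancherel's theorem, $e^{b_1t}\mathsf G_1\in L^2([1,\infty))$.

For $z\in X+\Sigma_{\beta'}$ the operator with kernel $\mathsf G_0(2z+s+s')$ has norm $O(|z|^{-\epsilon/2})$ on $L^2([0,\infty))$, by Schur's test. So for $X$ large, \eqref{eq:mar} with $\mathsf G_0$ and $z$ in place of $\mathsf G$ and $x$ has a unique solution $a_z^0\in L^2$. It is holomorphic in $z$, with $\|a^0_z\|_{L^2}=O(|z|^{-1/2-\epsilon/2})$. Consequently
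\[
Q_0(z):=-2\mathsf G_0(2z)-2\int_0^\infty\mathsf G_0(2z+s)a_z^0(s)\,ds
\]
is holomorphic and $O(|z|^{-1-\epsilon/2})$. For real $x$, the $L^1$ and $L^2$ norms of $\mathsf G_1(2x+\cdot)$ are $O(e^{-2b_1x})$. Hence $\|a_x-a^0_x\|_{L^2}=O(e^{-2b_1x})$, and \eqref{eq:mar} at $s=0$ gives
\[
\int_x^\infty V\,dy-Q_0(x)=-2\mathsf G_1(2x)+O(e^{-2b_1x}).
\]
We take $V_0:=-Q_0'$ and increase $X$ by $1$.
\end{proof}

The other implications use a convexity statement of Phragm\'en--Lindel\"of type.

\begin{lemm}\label{l:PL}
Let $g$ be holomorphic in a sector $\{0<|\lambda|<r,\ -\beta<\arg\lambda<0\}$ or in a half-strip $\{\Re\lambda>R,\ -b<\Im\lambda<0\}$. Suppose that $g$ is continuous up to the positive axis, is bounded by a power of $|\lambda|$, and is $O(|\lambda|^p)$ on that axis. Then for every $\epsilon'>0$, $g=O(|\lambda|^{p-\epsilon'})$ in a thinner sector, respectively $g=O(|\lambda|^{p+\epsilon'})$ in a thinner half-strip.
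\end{lemm}

\begin{proof}
Multiply $g\lambda^{-p}$ by $\exp(it\log^2\lambda)$ in the first case and by $\exp(-it\lambda\log\lambda)$ in the second. The moduli of these factors are comparable to $|\lambda|^{2t|\arg\lambda|}$ and $|\lambda|^{-t|\Im\lambda|}$. For $t$ large the product is bounded on the boundary of a slightly smaller region. By the Phragm\'en--Lindel\"of principle it is bounded inside.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem \ref{t:3}]
(c)$\Rightarrow$(a). The function $Q:=\int_x^\infty(V-V_0)$ from Proposition \ref{p:mar} is Lipschitz and tends to $0$. So $|Q(x)|^3\le C\int_x^{\infty}|Q|^2\le Ce^{-4b'x}$.

(a)$\Rightarrow$(c). The primitive $\int_x^\infty V_0$ is $O(x^{-1-\epsilon})$ on the real axis and continues to an $O(|z|)$ function in the sector. We apply Lemma \ref{l:PL} in the variable $1/(z-X)$, on both sides of the axis, and then Cauchy's estimates. This gives $V_0=O(|z|^{-2-\epsilon/2})$ in $X+\Sigma_\beta$, after decreasing $\beta$ and increasing $X$.

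For $\lambda\notin\cC_\beta$ consider \eqref{eq:jost} for $V_0$, integrated along a ray in $\Sigma_\beta$ on which $\Im(\lambda s)>0$. The kernel is bounded by $|s|$, so for $X$ large this is a contraction on $\cA(X,\beta)$, uniformly in $\lambda$. We obtain a solution $e^{i\lambda x}n_0$, holomorphic in $\lambda$, with $n_0$ and $\partial_xn_0$ bounded at $x=X+1$. By (2) of Lemma \ref{l:M}, $F=M_\lambda(e^{i\lambda x}n_0)$ for $0<\Im\lambda<\gamma/3$. This continues $J$ to $\Omega_{\beta,\gamma/2}$, and by (3) $J$ is bounded on $\Omega_{\beta,\gamma/2}\cap H_0$.

Now apply Lemma \ref{l:PL}, and its mirror image, to $J/(c_0\lambda^j)-1$ near $0$ and to $J-1$ near infinity, using \eqref{eq:Jup}. This gives the asymptotics in (c) for smaller $\beta$ and $b$. Since $J\neq0$ on $\RR\setminus\{0\}$, decreasing $b$ once more removes all zeros.

(b)$\Leftrightarrow$(c). In a horizontal strip the first term of \eqref{eq:ker} is bounded on the unit square, and $\|\varphi_2\|_{L^2([0,1])}$ is comparable to $\langle\lambda\rangle^{-1}$. So (b) is equivalent to the same statement about $m$. We have $m=J_1/J$, where $J_1:=\partial_xF(0,\cdot)=O(\langle\lambda\rangle)$ in $\Im\lambda\ge0$. For real $\lambda\ne0$, the relation $[F(\cdot,-\lambda),F(\cdot,\lambda)]=2i\lambda$ reads
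\begin{equation}\label{eq:wr}
J(-\lambda)m(\lambda)-J_1(-\lambda)=\frac{2i\lambda}{J(\lambda)} .
\end{equation}
The factor $J(-\lambda)$ does not vanish in $\Omega_{\beta,b}\cap H_0$. If (c) holds, then \eqref{eq:wr} and \eqref{eq:Jup} continue $m$, with polynomial bounds after $\beta$ and $b$ are decreased slightly. If (b) holds, then \eqref{eq:wr} continues $1/J$ with polynomial bounds. Lemma \ref{l:PL}, applied to $c_0\lambda^j/J-1$ and $1/J-1$, then gives (c) as above.
\end{proof}

\appendix
\section{A slowly decaying train of solitons}

We prove the last statement of Theorem \ref{t:3}, returning to the half-line $[1,\infty)$. We may assume that $1<p<2$. Put $\kappa_j:=e^{-j^2}$ and $x_j:=\kappa_j^{-2/p}$ for $j\ge j_0$. For finite sets $I$ of indices define
\[
c_I(x):=\prod_{j\in I}e^{2\kappa_j(x-x_j)}\prod_{i,j\in I,\ i<j}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2,\qquad\Delta:=\sum_Ic_I ,
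\]
with $c_\emptyset=1$, and
\[
V:=-2\partial_x^2\log\Delta,\qquad u(x,\lambda):=\frac{e^{i\lambda x}}{\Delta(x)}\sum_Ic_I(x)\prod_{j\in I}\frac{\lambda+i\kappa_j}{\lambda-i\kappa_j}.
\]
With finitely many $j$ these are the classical formulas for a reflectionless potential and a solution of $(P_V-\lambda^2)u=0$ \cite{km}. Since $\sum\kappa_j$ and $\sum e^{-2\kappa_jx_j}$ converge, all the series converge locally uniformly for complex $x$ and $\lambda\notin\{0\}\cup\{i\kappa_j\}$. So the equation persists in the limit.

\begin{proof}[Proof that {\rm(b)} holds]
For fixed $\lambda$ the products in $u$ are bounded uniformly in $I$. Hence $u\in L^2$ for $\Im\lambda>0$, and $u$ is outgoing. For $\Im\lambda\le0$ the products have modulus at most $1$. Take $j_0$ so large that $\sum_{I\ne\emptyset}c_I(1)\le\frac12$. Then at $x=1$ the function $e^{-i\lambda x}u$ has modulus at least $\frac13$ and a bounded derivative. Thus $m(\lambda)=i\lambda+O(1)$ in the whole lower half-plane.
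\end{proof}

\begin{proof}[Proof that $V=O(x^{-p})$ and that {\rm(a)} fails]
With $\kappa_I:=\sum_{j\in I}\kappa_j$ we have
\[
\partial_x^2\log\Delta=2\Delta^{-2}\sum_{I,I'}c_Ic_{I'}(\kappa_I-\kappa_{I'})^2 .
\]
Since $\sum_{i<j}\kappa_j/\kappa_i<\infty$, the second product in $c_I$ lies between two positive constants. Omitting it replaces $\Delta$ by $\prod_j(1+e^{2\kappa_j(x-x_j)})$, and therefore
\begin{equation}\label{eq:sol}
C^{-1}\le\frac{-V(x)}{\sum_j\kappa_j^2\sech^2(\kappa_j(x-x_j))}\le C .
\end{equation}
The terms with $x\le2x_j$ are at most $x_j^{-p}$, and these sum to $O(x^{-p})$. The others are at most $4\kappa_j^2e^{-\kappa_jx}\le C\kappa_j^{2-p}x^{-p}$. Hence $V=O(x^{-p})$.

By \eqref{eq:sol}, for large $j$ we have $-V\ge x_j^{-p}/C$ on $[x_j,x_j+1]$, and $V=O(\exp(-x_j^{1-p/2}))$ on $[2x_j,3x_j]$. Suppose that (a) holds, and put $g(z):=\int_z^{z+1}V_0$. Then $g(x)=\int_x^{x+1}V+O(e^{-2\gamma x})$. The functions $z\mapsto g(x_jz)$ are holomorphic and uniformly bounded in a fixed complex neighbourhood of $[1,3]$. They are $O(\exp(-x_j^{1-p/2}))$ on $[2,\frac52]$. The two constants theorem gives $g(x_j)=O(\exp(-x_j^{1-p/2}/C))$, which contradicts $|g(x_j)|\ge x_j^{-p}/C$.
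\end{proof}

\end{document}
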